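\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Inapproximability of Capacitated $k$-Means\\ with Client Weights or Existing Facilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polynomial-time constant-factor algorithms for capacitated $k$-median and $k$-means exceed the capacities or the number of facilities, at best by a factor of $1+\epsilon$. We prove that for two natural extensions of capacitated $k$-means, no constant factor is possible without violations, and the ratio with $(1+\epsilon)$-violations must diverge as $\epsilon\to0$.

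In the first extension, clients have weights in the objective but still use one unit of capacity each. We show that it is NP-hard to approximate this problem within $k^{1-\eta}$ for every $\eta>0$, even in the plane with all capacities equal to $3$, and we give an $O(k\log k)$-approximation for all metrics and capacities. For $p$-th powers of distances the two bounds are $k^{p-1-\eta}$ and $O(k^{p-1}\log k)$, which determines the exponent for every $p\ge1$. With $(1+\epsilon)$-violations, the ratio for $k$-means must be nearly linear in $1/\epsilon$.

In the second extension, clients are unweighted, and some facilities already exist and do not count toward $k$. Under the Small-Set Expansion Hypothesis, the ratio must be $\Omega(\log(1/\epsilon)/\log\log(1/\epsilon))$, even if both constraints may be violated by $1+\epsilon$. The same reduction excludes constant factors for $k$-means with prescribed cluster sizes.
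\end{abstract}

\section{Introduction}

Fix a constant $p\ge1$. An instance of \emph{capacitated $(k,p)$-clustering} consists of facilities $F$ with integer capacities $u_i$, clients $C$, a metric $d$ on $F\cup C$, and an integer $k$. A solution opens a set $S\subseteq F$ with $|S|\le k$ and chooses an assignment $\sigma:C\to S$ that sends at most $u_i$ clients to each $i\in S$. Its cost is $\sum_{j\in C}d(j,\sigma(j))^p$. The cases $p=1$ and $p=2$ are capacitated $k$-median and capacitated $k$-means.

For capacitated $k$-median, tree embeddings \cite{FRT} give an $O(\log k)$-approximation \cite{ABMMW}. The search for a constant factor has led to bicriteria algorithms. Li \cite{Li15,Li16} obtained ratios depending only on $\epsilon$ with $(1+\epsilon)k$ facilities. Byrka, Rybicki and Uniyal \cite{BRU} and Demirci and Li \cite{DL16} did so with capacities enlarged by a factor of $1+\epsilon$. Dai and Li \cite{DaiLi} recently derived both kinds of guarantees for hard capacities from one family of valid inequalities, with ratios $O(1/\epsilon^5)$ and $O(1/\epsilon^6)$. For general $p$ and uniform capacities, Cheng, Mo and Ding \cite{CMD} achieve $O(\log^p(1/\epsilon))$ with $(1+\epsilon)k$ facilities. Without violations, capacitated $k$-means has a constant-factor approximation in FPT time \cite{CL19}, and for uniform capacities a quasi-polynomial-time approximation scheme in doubling metrics \cite{CA20}.

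Much less is known about whether violations are needed. The lower bounds quoted in this literature are the constants inherited from uncapacitated clustering, such as $1+2/e$ for $k$-median \cite{JMS}. Polynomial hardness is known for capacitated fair-range clustering \cite{GT25}, but there it is already present without capacities.

We study two extensions that make no difference when capacities are absent. In the \emph{weighted} problem, client $j$ has a weight $w_j>0$ and the cost is $\sum_jw_jd(j,\sigma(j))^p$, while capacities still count clients. In the problem with \emph{existing facilities}, clients are unweighted, and we are given a set $F_0\subseteq F$ and only require $|S\setminus F_0|\le k$. This is the special case of a budget on opening costs in which every cost is $0$ or $1$. In both problems, feasibility is decided by sorting the capacities.

\subsection{Our Results}

Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $p$, and $\opt$ always refers to the best solution without violations. Our first two theorems determine the approximability of the weighted problem up to a factor of $k^{\eta}$.

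\begin{theorem}\label{thm:weighted}
For all constants $p>1$ and $\eta>0$, it is NP-hard to approximate weighted capacitated $(k,p)$-clustering within $k^{p-1-\eta}$. This holds in the Euclidean plane with all capacities equal to $3$, both when $F=C$ and when facilities may be placed anywhere.
\end{theorem}

\begin{theorem}\label{thm:alg}
For every constant $p\ge1$, there is a randomized polynomial-time algorithm for weighted capacitated $(k,p)$-clustering with $k\ge 2$ that violates no constraint and has expected cost $O(k^{p-1}\log k)\cdot\opt$.
\end{theorem}

Thus the $O(\log k)$ ratio for $k$-median survives the introduction of weights, while weighted $k$-means has no $k^{1-\eta}$-approximation unless $\mathrm{P}=\mathrm{NP}$.

Next, call a solution \emph{$\epsilon$-relaxed} if it opens at most $(1+\epsilon)k$ facilities, not counting existing ones, and assigns at most $\ceil{(1+\epsilon)u_i}$ clients to each facility $i$. Both violations are allowed at once.

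\begin{theorem}\label{thm:weighted-eps}
For every $p>1$ there is $c_p>0$ such that, for all small enough constants $\epsilon>0$, it is NP-hard to find an $\epsilon$-relaxed solution of the weighted problem with cost at most $c_p\,\epsilon^{-(p-1)}\log^{-p}(1/\epsilon)\cdot\opt$. This holds for uniform capacities.
\end{theorem}

For unweighted clients we use the Small-Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer \cite{RS10}. It states that for every $\eta>0$ there is $\delta>0$ for which it is NP-hard to distinguish graphs that have a set of volume $\delta$ and edge expansion at most $\eta$ from graphs in which all sets of volume $\delta$ have edge expansion at least $1-\eta$.

\begin{theorem}\label{thm:existing}
Assume SSEH and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For every $p>1$ there is $c_p>0$ such that, for all small enough constants $\epsilon>0$, no polynomial-time algorithm for capacitated $(k,p)$-clustering with existing facilities finds an $\epsilon$-relaxed solution with cost at most
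\[
c_p\,\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}\cdot\opt .
\]
In particular, the problem has no constant-factor approximation.
\end{theorem}

Existing facilities are not needed if cluster sizes are also bounded from below.

\begin{theorem}\label{thm:sizes}
Assume SSEH and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and let $p>1$. Unweighted $(k,p)$-clustering has no polynomial-time constant-factor approximation under either of the following constraints:
\begin{enumerate}[label=(\thetheorem\alph*),leftmargin=*]
\item at most $k$ facilities are open, and each open facility $i$ serves exactly $u_i$ clients;\label{item:exact}
\item exactly $k$ facilities are open, and each open facility $i$ serves at least $u_i$ clients.\label{item:lower}
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
\hline
\textbf{Setting}&\textbf{Violation}&\textbf{Factor}&\textbf{Status}&\textbf{Reference}\\\hline
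Unweighted, uniform&$(1+\epsilon)k$&$O(\log^2(1/\epsilon))$&algorithm&\cite{CMD}\\\hline
Weighted&none&$O(k\log k)$&algorithm&Theorem~\ref{thm:alg}\\
Weighted, uniform&none&$k^{1-\eta}$&NP-hard&Theorem~\ref{thm:weighted}\\
Weighted, uniform&both&$\Omega(\epsilon^{-1}/\log^2(1/\epsilon))$&NP-hard&Theorem~\ref{thm:weighted-eps}\\\hline
Existing facilities&both&$\Omega\big(\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}\big)$&SSEH-hard&Theorem~\ref{thm:existing}\\\hline
\end{tabular}
\caption{Bounds for capacitated $k$-means.}
\end{table}

To our knowledge, no super-constant lower bound was known for any of these problems. We do not decide whether capacitated $k$-median or $k$-means, with neither extension, has a constant-factor approximation. The theorems show that such an algorithm for $k$-means cannot extend to weights or to opening costs.

\subsection{Our Techniques}

Both reductions are built from \emph{wires}, which are long rows of closely spaced clients. One unit of demand travels along a wire if every client shifts by one position. A wire of length $1$ with $m$ positions therefore carries one unit at cost $m^{1-p}$. When $p>1$, a wire can be long and yet cheap, and it becomes expensive only if it has to carry many units.

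With weights, a wire can be made passable in one direction only. Take a wire of heavy clients that ends at a short distance from a light client. The light client can cross the gap and join the wire, but no heavy client can afford to leave it. Nor can the light client reach the far end of the wire. We join three wires for each set of an exact cover instance, and a count modulo $3$ then forces each set to take all or none of its elements. To obtain the exponent $p-1$, we let the weights decrease and the spacing increase geometrically away from the gap. Counting modulo the capacity appears in the factor-$3$ hardness of capacitated $k$-center \cite{CHK}, and rows of points are standard in planar reductions \cite{MS84}.

Without weights we use wires as edges of limited capacity. A facility holding $r$ units can be closed cheaply only if these units leave along many different short routes. Saving facilities then amounts to finding a small dense subgraph of the network of wires. Hardness of finding dense subgraphs is not enough, because demand may also travel along several consecutive wires. We need graphs in which two small sets are never joined by many short edge-disjoint paths. We get them by randomly sparsifying the instances of Raghavendra, Steurer and Tulsiani \cite{RST}. Random sparsification was used to destroy short detours in label cover by Dinitz, Kortsarz and Raz \cite{DKR}.

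The algorithm follows the tree-embedding approach of \cite{ABMMW}. Passing to the shortest-path closure of $d^p$, at a loss of $k^{p-1}$, is a step that Vakilian \cite{Vak} uses for fair clustering, also together with a surrogate cost on the tree. What weights require is a surrogate that does not record \emph{which} clients leave a subtree.

\paragraph{Organization}
Section~\ref{sec:weighted} proves Theorems~\ref{thm:weighted} and~\ref{thm:weighted-eps}. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. Section~\ref{sec:unweighted} proves Theorems~\ref{thm:existing} and~\ref{thm:sizes}. The three sections are independent and have their own notation. Two elementary lemmas are proved in Appendix~\ref{sec:appendix}.

\section{Hardness for the Weighted Setting}\label{sec:weighted}

An instance of exact cover by $3$-sets has $3\ell$ elements and a family of $3$-element sets, and asks for $\ell$ disjoint sets. We may assume that every element lies in some set. We use two known results.
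\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item The problem is NP-hard when the element--set incidence graph is planar and each element lies in at most three sets \cite{DF86}.\label{H1}
\item There is a constant $\gamma>0$ such that it is NP-hard to distinguish instances with $\ell$ disjoint sets from instances with at most $(1-\gamma)\ell$ disjoint sets, even when each element lies in $O(1)$ sets \cite{Pet94}.\label{H2}
\end{enumerate}

\subsection{Construction of the Instance}

The parameters are a multiple $m$ of $3$, a power of two $\Lambda\ge2$, and an integer $U\ge1$. We first realize every edge of the incidence graph as a curve whose length is a multiple of $\Lambda$.
\begin{itemize}
\item For \ref{H1}, we draw the graph without crossings in a square grid of polynomial size, with vertices at grid points and edges along grid lines. This is possible in polynomial time for planar graphs of maximum degree at most $4$ \cite{Val81}. We scale the grid spacing to $\Lambda$ and use the Euclidean metric.
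\item For \ref{H2}, every edge is a segment of length $\Lambda$. We use the shortest-path metric, truncated at $2\Lambda$.
\end{itemize}

Next we choose points on these curves, and give each point $x$ a \emph{scale} $s(x)$. Every element is a point of scale $\Lambda$. Parametrize each edge by the arc length $z$ from its element, and cut the part with $z\ge1$ into the intervals
\[
[1,2),\ [2,4),\ \dots,\ [\Lambda/2,\Lambda),\ [\Lambda,2\Lambda),\ [2\Lambda,3\Lambda),\ \dots
\]
until the edge ends. In an interval $[a,a+s)$ we put the $m$ points $z=a+is/m$ for $0\le i<m$, all with scale $s$. Scales are non-decreasing along an edge, and a point at position $z$ has scale at most $\min\{z,\Lambda\}$. The \emph{star} of a set consists of the points on its three edges, without the elements. The number of points on each edge is a multiple of $3$.

Let $I\ge3\ell$ be the total number of intervals. There are $3\ell+mI$ points, and we let $k=\ell+mI/3\le mI$. At every point $x$ we place one facility of capacity $3U$ and $U$ clients. The weight of these clients is an integer between $(\Lambda/s(x))^p$ and $2(\Lambda/s(x))^p$. There are exactly $3Uk$ clients.

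Two distinct points are \emph{compatible} if they lie on the same star, or if one lies on the star of a set and the other is an element of that set. The next lemma is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:separation}
If distinct points $x,y$ are not compatible, then $d(x,y)\ge\max\{s(x),s(y)\}$.
\end{lemma}

\subsection{Analysis of the Reduction}

\begin{lemma}\label{lem:complete}
If there is an exact cover, then there is a solution without violations in which clients at elements travel distance $1$, and clients at any other point $x$ travel at most $4s(x)/m$. If $\Lambda^p\le m^{p-1}$, its cost is $O(UI)$.
\end{lemma}
\begin{proof}
We partition the points into $k$ triples and open one facility in each. For a set outside the cover, we split each of its edges into triples of consecutive points. For a set in the cover, we group each element with the first two points of its edge, group the last points of the three edges together, and split the remaining points into consecutive triples.

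We open the middle point of a consecutive triple, the point $z=1$ of a triple containing an element, and any point of a triple of last points. The gaps before and after a point $x$ on a star have length at most $s(x)/m$, apart from the gap to the element. Last points have scale at least $\Lambda/2$ and are within $2\Lambda/m$ of each other. This gives the distance bounds.

Each of the $UmI$ clients on stars pays at most $2(4\Lambda/m)^p\le2\cdot4^p/m$. Each of the $3U\ell\le UI$ other clients pays at most $2$.
\end{proof}

For the converse we allow facilities anywhere in the metric space. A client at $x$ is \emph{far} if it travels at least $s(x)/2$. By the choice of weights, a far client pays at least $(\Lambda/2)^p$.

\begin{lemma}\label{lem:sound}
Let $0\le\epsilon\le1$. Suppose a solution has at most $(1+\epsilon)k$ facilities, each serving at most $3U(1+2\epsilon)$ clients, and has $\phi$ far clients. Then there are at least $\ell-4\phi/U-45\epsilon k$ disjoint sets.
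\end{lemma}
\begin{proof}
Delete the far clients. By Lemma~\ref{lem:separation} and the triangle inequality, two remaining clients of one facility lie at equal or compatible points. So a facility serves at most one star and at most one element, and if it serves both, then the element belongs to the set of that star.

Let $n_i$ be the remaining load of facility $i$, and call $|n_i-3U|$ its \emph{deviation}. The positive parts of the numbers $n_i-3U$ sum to at most $12\epsilon Uk$, and $\sum_i(n_i-3U)\ge-\phi-3\epsilon Uk$. Hence the total deviation is
\[
\Delta\le\phi+27\epsilon Uk .
\]

Fix a set $T$ and consider the facilities serving its star. Let $\Delta_T$ be their total deviation, and let $a_T\le3U$ be the number of clients at elements that they serve. Let $\phi_T$ be the number of clients deleted from the star. The star originally had a multiple of $3U$ clients, so $a_T$ is within $\Delta_T+\phi_T$ of a multiple of $3U$.

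Choose $T$ if $a_T>5U/2$. A chosen set has more than half of the clients of each of its elements, so the chosen sets are disjoint. If $T$ is not chosen, then $a_T\le5\min\{a_T,3U-a_T\}\le5(\Delta_T+\phi_T)$. A facility that serves no star has load at most $U$, which is at most its deviation. If $\ell'$ sets are chosen, counting the clients at elements gives
\[
3U\ell\le\phi+3U\ell'+5(\Delta+\phi)\le3U\ell'+11\phi+135\epsilon Uk .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Start from \ref{H1}. Let $U=1$, and let $\Lambda$ be the largest power of two with $\Lambda^p\le m^{p-1}$. If there is an exact cover, then $\opt=O(I)$. Otherwise, Lemma~\ref{lem:sound} with $\epsilon=0$ shows that every solution has a far client, so $\opt=\Omega(m^{p-1})$. We have $I\le\ell^{O(1)}\log m$ and $k\le mI$. Taking $m=3\ell^{b}$ for a large enough constant $b$ makes the gap $\Omega(m^{p-1}/I)$ exceed $k^{p-1-\eta}$.
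\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted-eps}]
Start from \ref{H2}. Choose $\Lambda$ as above and let $U=\ceil{1/\epsilon}$, so that $\ceil{(1+\epsilon)3U}\le3U(1+2\epsilon)$. Now $I=O(\ell\log m)$ and $k=O(\ell m\log m)$. We can therefore choose $m=\Theta\big(1/(\epsilon\log(1/\epsilon))\big)$ with $45\epsilon k\le\gamma\ell/2$.

If there is an exact cover, then $\opt=O(U\ell\log m)$. If there are at most $(1-\gamma)\ell$ disjoint sets, then by Lemma~\ref{lem:sound} every $\epsilon$-relaxed solution has at least $\gamma U\ell/8$ far clients, and so costs $\Omega(U\ell m^{p-1})$. The gap is $\Omega(m^{p-1}/\log m)=\Omega(\epsilon^{-(p-1)}\log^{-p}(1/\epsilon))$.
\end{proof}

The construction also applies to \emph{priority $k$-center}, where client $j$ has a radius $r_j$ and we minimize $\max_jd(j,\sigma(j))/r_j$. Priorities alone \cite{Ple87} and uniform capacities alone \cite{KS00} admit constant factors.

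\begin{corollary}
For every $\eta>0$, it is NP-hard to approximate priority $k$-center with capacities within $k^{1-\eta}$, even in the plane with all capacities equal to $3$.
\end{corollary}
\begin{proof}
Use \ref{H1} with $U=1$ and $m/2<\Lambda\le m$. Give radius $1$ to elements and radius $4s(x)/m$ to every other point $x$. An exact cover gives value at most $1$ by Lemma~\ref{lem:complete}. Otherwise some client is far, and it travels at least $m/8$ times its radius. Again take $m=3\ell^b$ for a large constant $b$.
\end{proof}

\section{Algorithm for the Weighted Setting}\label{sec:alg}

\subsection{Reduction to an Ultrametric}

Without capacities, weights act as multiplicities. So local search \cite{GT08} finds a set $Q\subseteq F$ with $|Q|\le k$ and $\sum_jw_jd(j,Q)^p=O(\opt)$. For $x\in F\cup C$, let $\hat x$ be a nearest point of $Q$ and let $\delta(x)=d(x,\hat x)^p$.

Let $d'$ be the shortest-path metric of the complete graph on $Q$ with edge lengths $d^p$. A shortest path has fewer than $k$ edges, so H\"older's inequality gives $d'\le d^p\le k^{p-1}d'$ on $Q$. By \cite{FRT}, we can sample an ultrametric $\tau_0\ge d'$ on $Q$ with $\E[\tau_0(x,y)]=O(\log k)\,d'(x,y)$ for all $x,y$. For distinct $x,y\in F\cup C$, let $\tau(x,y)$ be
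\[
\max\{\tau_0(\hat x,\hat y),\ \delta(x),\ \delta(y)\},
\]
rounded up to an integer power of two if it is positive. Then $\tau$ satisfies the ultrametric inequality.

For a client $j$ and a facility $i$ we have $d(j,i)\le d(j,\hat\jmath)+d(\hat\jmath,\hat\imath)+d(\hat\imath,i)$. Also $d(i,\hat\imath)\le d(i,\hat\jmath)\le d(i,j)+d(j,\hat\jmath)$ and $d(\hat\imath,\hat\jmath)\le2d(i,\hat\jmath)$. It follows that
\begin{equation}\label{eq:distortion}
d(j,i)^p=O(k^{p-1})\,\tau(j,i),\qquad \E[\tau(j,i)]=O(\log k)\big(d(j,i)^p+\delta(j)\big).
\end{equation}

\subsection{Solving the Ultrametric Instance}

Represent $\tau$ by a rooted tree with leaf set $F\cup C$. Each internal node $v$ has a height $h_v$, which is zero or a power of two. Heights strictly increase toward the root, and $\tau(x,y)$ is the height of the lowest common ancestor of $x$ and $y$. Write $v^+$ for the parent of $v$.

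Order the clients by weight, breaking ties once and for all. For a set $S\subseteq F$, let $c_v$ be the total capacity of the facilities of $S$ below $v$. Let $K_v$ consist of the $c_v$ heaviest clients below $v$, or of all clients below $v$ if there are fewer. Let $f_v(c_v)$ be the total weight of the other clients below $v$. We define
\[
\Psi(S)=\sum_{v\ne\text{root}}h_{v^+}f_v(c_v).
\]

\begin{lemma}\label{lem:surrogate}
Let $S$ have total capacity at least $|C|$, and measure an assignment by $\sum_jw_j\tau(j,\sigma(j))$.
\begin{enumerate}[label=(\thelemma\alph*),leftmargin=*]
\item Every feasible assignment to $S$ costs at least $\Psi(S)/2$.\label{item:lb}
\item We can efficiently find a feasible assignment to $S$ that costs at most $\Psi(S)$.\label{item:ub}
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{item:lb}, the clients below $v$ that are not served below $v$ have total weight at least $f_v(c_v)$. For a fixed client $j$, sum $h_{v^+}$ over the nodes $v$ whose subtree contains $j$ but not $\sigma(j)$. The nonzero terms are distinct powers of two, each at most $\tau(j,\sigma(j))$. So the sum is at most $2\tau(j,\sigma(j))$.

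For \ref{item:ub}, we work from the leaves up, and assign $K_v$ to facilities below $v$. For a leaf, $K_v$ is empty. At an internal node $v$, we take the assignments of the children and cancel those of clients outside $K_v$. We then put the unassigned clients of $K_v$ into arbitrary free slots below $v$. There are enough slots because $|K_v|\le c_v$. A client $j$ placed in this step pays at most $w_jh_v$. It does not belong to $K_{v'}$ for the child $v'$ above it, so this payment is part of the term $h_vf_{v'}(c_{v'})$. At the root, every client is assigned.
\end{proof}

We minimize $\Psi(S)$ by dynamic programming. The state of a subtree is its number of open facilities and its open capacity, truncated at $|C|$. We combine the children of a node one at a time, and at the root we require at most $k$ facilities and capacity $|C|$. By Lemma~\ref{lem:surrogate}, this gives a $2$-approximation with respect to $\tau$. By \eqref{eq:distortion}, the optimum solution has expected $\tau$-cost $O(\log k)\cdot\opt$, and returning to $d^p$ loses a factor of $O(k^{p-1})$. This proves Theorem~\ref{thm:alg}.

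\section{Hardness for the Unweighted Settings}\label{sec:unweighted}

\subsection{Small Sets Joined by Many Short Paths}

We view a weighted graph as a symmetric probability distribution $\omega$ on $V\times V$, whose marginal $\mu$ is positive. Let $P(u,v)=\omega(u,v)/\mu(u)$ be its random walk and let $\langle f,g\rangle=\E_\mu[fg]$.

\begin{theorem}[{\cite[Theorem 3.5]{RST}}]\label{thm:rst}
Assume SSEH. There is a constant $c\in(0,1)$ such that, for every integer $q\ge2$, it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] Some $W\subseteq V$ has $\mu(W)=1/q$ and $\omega(W\times W)\ge1/(2q)$.
\item[No:] Every $W\subseteq V$ has $\omega(W\times W)\le\mu(W)^{1+c}+q^{-2}$.
\end{description}
\end{theorem}

In \cite{RST}, the Yes case has a set of volume $1/q$ and expansion $\zeta+o(\zeta)$, and the No case reads $\omega(W\times W)\le\Gamma_\rho(\mu(W))+\gamma$. Here $\zeta,\gamma>0$ are arbitrary, $\rho=1-\zeta/2$, and $\Gamma_\rho(x)$ is the probability that two $\rho$-correlated Gaussians both lie in a half-line of measure $x$. The form above follows by fixing a small $\zeta$, taking $\gamma=q^{-2}$, and using the hypercontractive bound $\Gamma_\rho(x)\le x^{2/(1+\rho)}$ \cite{OD14}. In Appendix~\ref{sec:appendix} we extend the No case to functions.

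\begin{lemma}\label{lem:functions}
In the No case, let $1/q\le\nu\le1$, and let $f,g:V\to[0,1]$ have means at most $\nu$. Then $\langle f,P^ig\rangle\le7\nu^{1+c/4}$ for every $i\ge1$.
\end{lemma}

The next lemma gives the graph problem from which we reduce. Let $\beta=\ceil{400/c}$.

\begin{lemma}\label{lem:paths}
Fix integers $r\ge t\ge30$ and let $q=r^{\beta t}$. Given an instance of Theorem~\ref{thm:rst}, we can sample in polynomial time a bipartite graph $H=(A,B,E)$ and an integer $N$ such that, with probability at least $0.9$, all of the following hold.
\begin{enumerate}[label=(\thelemma\alph*),leftmargin=*]
\item $N\le|B|\le|A|\le32qN$ and $|E|\le10^4rqN$.\label{item:size}
\item In the Yes case, there are $X\subseteq A$ and $Y\subseteq B$ with $|X|=2N$ and $|Y|=N$ such that every vertex of $X$ has at least $r$ neighbors in $Y$.\label{item:yes}
\item In the No case, for all $X\subseteq A$ and $Y\subseteq B$ of size at most $3tN$, there are fewer than $\beta tN$ edge-disjoint paths of length at most $16t$ from $X$ to $Y$.\label{item:no}
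\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=16r$, $n=Dq|V|$ and $N=2D|V|=2n/q$. For $v\in V$, let $n_v=D\ceil{q|V|\mu(v)}$. Then $n_v\ge D$ and $n\mu(v)\le n_v\le n\mu(v)+D$. We put $n_v$ copies of $v$ in $B$ and $32n_v$ copies in $A$. Independently for each pair, we join a copy of $u$ in $A$ to a copy of $v$ in $B$ with probability
\[
\frac{Dn\,\omega(u,v)}{n_un_v}\le\frac D{n_v}\le1 .
\]
We have $qN/2\le|B|\le qN$ and $\E|E|=32Dn=256rqN$. So \ref{item:size} holds with probability at least $0.97$, by Markov's inequality.

For \ref{item:yes}, the set $W$ has at most $n/q+D|V|=N$ copies in $B$ and at most $32N$ copies in $A$. The expected number of edges between these copies is $32Dn\,\omega(W\times W)\ge8DN$. Copies in $A$ that contribute less than $D/8$ to this expectation account for at most $4DN$ of it. Every vertex of $A$ has expected degree at most $D$. Hence at least $4N$ copies in $A$ contribute at least $D/8=2r$ each. By the Chernoff bound, each of them has fewer than $r$ neighbors among the copies of $W$ with probability at most $e^{-r/4}<0.01$. So with probability at least $0.98$, at least $2N$ of them have $r$ such neighbors. We let $X$ consist of $2N$ of these, and pad the copies of $W$ in $B$ to a set $Y$ of size $N$.

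For \ref{item:no}, it suffices to consider sets $X,Y$ of size exactly $s=3tN$. Fix such a pair. Let $f(v)$ be the fraction of the copies of $v$ in $A$ that lie in $X$, and let $g(v)$ be the fraction of its copies in $B$ that lie in $Y$. Since $n_v\ge n\mu(v)$, both functions have mean at most $\nu:=s/n=6t/q$.

We group the simple paths of length $i$ from $X$ to $Y$ by their underlying vertices $v_0,\dots,v_i\in V$. Their expected number is at most
\begin{align*}
\sum_{v_0,\dots,v_i}32^if(v_0)g(v_i)\prod_{l=0}^in_{v_l}\prod_{l=1}^i\frac{Dn\,\omega(v_{l-1},v_l)}{n_{v_{l-1}}n_{v_l}}
&\le(32D)^in\sum_{v_0,\dots,v_i}f(v_0)g(v_i)\frac{\prod_{l=1}^i\omega(v_{l-1},v_l)}{\prod_{l=1}^{i-1}\mu(v_l)}\\
&=(32D)^in\,\langle f,P^ig\rangle .
\end{align*}
Note that $32D\le r^3$. By Lemma~\ref{lem:functions}, the expected number $\lambda$ of simple paths of length at most $16t$ from $X$ to $Y$ satisfies $\lambda\le16t\cdot r^{48t}\cdot7s\,\nu^{c/4}$. Let $M=\beta tN$. As $7es\le M$, we get
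\[
\frac{e\lambda}M\le16t\cdot r^{48t}\cdot6t\cdot q^{-c/4}\le r^{50t}q^{-c/4}\le q^{-c/8}.
\]
Edge-disjoint paths are present independently. So the probability that $M$ edge-disjoint paths of this kind are present is at most
\[
\lambda^M/M!\le(e\lambda/M)^M\le q^{-50tN}.
\]
There are at most $(32eqN/s)^{2s}\le q^{6tN}$ pairs $(X,Y)$, and a union bound proves \ref{item:no}.
\end{proof}

\subsection{Extracting Disjoint Paths from a Cheap Assignment}

Fix an integer $t\ge30$, which will be the hardness factor, and set
\[
h=\ceil{(96t)^{1/(p-1)}},\qquad r=1024\beta t^2h,\qquad q=r^{\beta t}.
\]
Let $H$ and $N$ satisfy the conclusions of Lemma~\ref{lem:paths}. We replace every edge of $H$ by a \emph{wire}, which is a path of $3h$ \emph{links} of length $1$. The inner vertices of wires are called \emph{relays}. For an integer $U\ge1$ to be chosen, let
\[
T=6hrUN .
\]
Our metric is the shortest-path metric, truncated at $tT+1$. The truncation does not affect solutions of cost at most $tT$.

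All clients and facilities will lie at vertices. In an assignment, the \emph{export} of a vertex is the number of clients located there minus the number served there, if this is positive, and zero otherwise. The \emph{import} is defined with the opposite sign.

\begin{lemma}\label{lem:extract}
Suppose every relay holds at most $2U$ clients, and consider an assignment of cost at most $tT$. Suppose there are $X\subseteq A$ and $Y\subseteq B$ such that
\begin{enumerate}[label=(\thelemma\alph*),leftmargin=*]
\item $|X|\ge|Y|+N/2$;\label{item:gain}
\item every vertex of $X$ has export at least $rU$;\label{item:export}
\item the total import of the vertices outside $Y$ is at most $rU|X|/4$.\label{item:import}
\end{enumerate}
Then we are not in the No case. The same holds with export and import interchanged.
\end{lemma}
\begin{proof}
Send every client $j$ to its facility along a shortest path, of length $d_j$. The cost is
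\begin{equation}\label{eq:links}
\sum_jd_j^p=\sum_{\text{links }\xi}\ \sum_{j\text{ crossing }\xi}d_j^{p-1}.
\end{equation}
Add up these paths to an integral flow, cancel all cycles, and decompose the rest into simple unit paths from exporting to importing vertices. Let $\mathcal P$ be the family of those that join $X$ to $Y$. By \ref{item:gain}--\ref{item:import},
\[
|\mathcal P|\ge\tfrac34rU|X|\ge\tfrac38rUN .
\]
From here on directions play no role, so the argument covers both versions of the lemma.

A path of $\mathcal P$ consists of whole wires, so we regard it as a path in $H$. Let $x_e$ be the number of these paths that use the edge $e$. Every link of its wire is crossed by at least $x_e$ clients, and \eqref{eq:links} gives
\begin{equation}\label{eq:length}
\sum_{e\in E}x_e\le\frac{tT}{3h}=2trUN .
\end{equation}
Every path has at least one edge. Hence $\frac34rU|X|\le2trUN$, and $|Y|\le|X|\le3tN$. By \eqref{eq:length}, at most $rUN/8$ paths of $\mathcal P$ have more than $16t$ edges.

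Call $e$ \emph{congested} if $x_e>8hU$, and consider one of the $h$ middle links of its wire. A client that crosses this link and has $d_j\le h$ starts at one of the $2h$ relays nearest to it. There are at most $4hU$ such clients. So at least $x_e/2$ clients with $d_j>h$ cross the link, and the wire contributes at least $h^px_e/2$ to \eqref{eq:links}. Therefore
\[
\sum_{e\text{ congested}}x_e\le\frac{2tT}{h^p}=\frac{12t}{h^{p-1}}\,rUN\le\frac{rUN}8 .
\]

At least $rUN/8$ paths of $\mathcal P$ thus have at most $16t$ edges and no congested edge. Each of them shares an edge with at most $128thU$ paths of $\mathcal P$, itself included. Choosing greedily, we find at least $rN/(1024th)=\beta tN$ edge-disjoint ones. By \ref{item:no}, this is impossible in the No case.
\end{proof}

\subsection{Construction of the Clustering Instances}

Each instance below has a solution of cost $T$ in the Yes case, and no solution of cost at most $tT$ in the No case. A $t$-approximation would therefore decide the problem of Theorem~\ref{thm:rst} in randomized polynomial time.

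\begin{proof}[Proof of Theorem~\ref{thm:existing}]
Let $\epsilon\le1/(2\cdot10^6hq)$. Since $hq=2^{O(t\log t)}$, for a given small $\epsilon$ we can meet this condition with $t=\Omega(\log(1/\epsilon)/\log\log(1/\epsilon))$. Let $U$ be the smallest integer larger than both $1/\epsilon$ and the number of relays. The instance is as follows.
\begin{itemize}
\item Every relay has $U+1$ clients and an existing facility of capacity $U+1$.
\item Every $a\in A$ has $rU$ clients and a facility of capacity $rU$.
\item Every $b\in B$ has no clients, and has facilities of capacities $U,2U,\dots,|A|U$.
\end{itemize}
We set $k=|A|-N$.

In the Yes case, take $X$ and $Y$ from \ref{item:yes}. Open the facilities at the relays and at $A\setminus X$. For each $a\in X$, select $r$ wires from $a$ to $Y$, and move $U$ clients across every link of these wires, in the direction of $Y$. This empties $a$, and each relay on these wires sends $U$ of its own clients and receives $U$ others. A vertex of $Y$ receives a multiple of $U$ clients, at most $|A|U$. If it receives any, we open the facility with exactly this capacity. We have opened at most $|A|-2N+N=k$ new facilities. No client travels more than distance $1$, and the cost is $2N\cdot r\cdot3h\cdot U=T$.

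Conversely, consider an $\epsilon$-relaxed solution of cost at most $tT$. Let $X$ be the set of vertices of $A$ whose facility is closed, and let $Y$ be the set of vertices of $B$ with an open facility. Then \ref{item:export} holds. By \ref{item:size},
\[
|A|-|X|+|Y|\le(1+\epsilon)k\le|A|-N+32\epsilon qN\le|A|-N/2,
\]
which is \ref{item:gain}. An importing vertex outside $Y$ is a relay or lies in $A$. It has $u\ge1/\epsilon$ clients and one facility, of capacity $u$, so its import is at most $\epsilon u+1\le2\epsilon u$. By \ref{item:size}, there are at most $6hU|E|+rU|A|\le10^5hqrUN$ clients. The total import outside $Y$ is therefore at most
\[
2\epsilon\cdot10^5hqrUN\le rUN/8\le rU|X|/4,
\]
which is \ref{item:import}. By Lemma~\ref{lem:extract}, we are not in the No case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
Let $t\ge30$ be arbitrary, and let $R$ be the number of relays.

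For \ref{item:exact}, use the instance above, read all capacities as exact sizes, and allow $R+|A|-N$ facilities in total. In the Yes solution every open facility is full, so this solution remains feasible. The number of clients is congruent to $R$ modulo $U$. Facilities at relays have size $1$ modulo $U$, and all other sizes are multiples of $U$. As $R<U$, every feasible solution opens all $R$ relays. It is then also a solution of the instance above, and the same analysis applies.

For \ref{item:lower}, let $U=1$ and reverse the direction of the flow.
\begin{itemize}
\item Every relay has one client and a facility with lower bound $1$.
\item Every $a\in A$ has no clients, and has a facility with lower bound $r$.
\item Every $b\in B$ has $|A|+1$ clients and two facilities, with lower bounds $1$ and $|A|$.
\end{itemize}
We require exactly $R+2|B|+N$ open facilities.

In the Yes case, open all facilities at relays, at $X$ and at $B$, except the larger facility at each vertex of $Y$. These are $R+2N+2|B|-N$ facilities. For each $a\in X$, select $r$ wires from $Y$ to $a$, and move one client across each of their links toward $a$. A vertex of $Y$ sends at most $|A|$ clients and serves the rest at its smaller facility. All lower bounds hold, and the cost is $T$.

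Conversely, consider a solution of cost at most $tT$. Let $X$ be the set of vertices of $A$ with an open facility, $Y$ the set of vertices of $B$ with a closed facility, and $Z$ the set of relays with a closed facility. Counting facilities gives $|X|\ge N+|Y|+|Z|$. Every vertex of $X$ has import at least $r$. Outside $Y$, only the vertices of $Z$ export, one unit each, and $|Z|\le|X|\le r|X|/4$. By the second version of Lemma~\ref{lem:extract}, we are not in the No case.
\end{proof}

In all three instances, nothing is gained by closing a relay. In ordinary capacitated $k$-means, a solution could open one facility in $B$ and close many relays next to it, saving facilities at small cost. This is why the reduction does not apply to that problem.

\appendix
\section{Omitted Proofs}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:separation}]
All scales are at most $\Lambda$. Consider first the planar drawing, and call a closed segment between two neighboring grid points a \emph{piece}. A grid point is at distance at least $\Lambda$ from every other grid point and from every piece that does not contain it. This settles the case where $x$ or $y$ is an element.

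Otherwise $x$ and $y$ lie on pieces that belong to edges of different sets. Disjoint pieces are at distance at least $\Lambda$. If the two pieces meet, then they meet at an element $e$, since the drawing has no crossings, and each is the first piece of its edge. They are perpendicular or opposite at $e$, so
\[
d(x,y)\ge\max\{d(x,e),d(y,e)\}\ge\max\{s(x),s(y)\}.
\]

Now consider the shortest-path metric. By symmetry it suffices to show $d(x,y)\ge s(x)$. If $x$ is an element, then every other point at distance less than $\Lambda$ lies on an edge incident to $x$ and is compatible with $x$. If $x$ lies on a star at position $z$, then a path from $x$ to $y$ passes through an element. So its length is at least $\min\{z,\Lambda\}\ge s(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:functions}]
The function $P^{i-1}g$ takes values in $[0,1]$ and has the same mean as $g$, so we may assume $i=1$. Let $\theta=\nu^{c/4}$ and $W=\{v:\max\{f(v),g(v)\}>\theta\}$. By Markov's inequality, $\mu(W)\le2\nu^{1-c/4}$. In the sum $\langle f,Pg\rangle=\sum_{u,v}\omega(u,v)f(u)g(v)$, the terms with $u\notin W$ contribute at most $\theta\nu$, and so do the terms with $v\notin W$. Since $(1-c/4)(1+c)\ge1+c/4$ and $q^{-2}\le\nu^2$, we obtain
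\[
\langle f,Pg\rangle\le2\theta\nu+\mu(W)^{1+c}+q^{-2}\le(2+4+1)\,\nu^{1+c/4}.\qedhere
\]
\end{proof}

\end{document}
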